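# Connectivity, diameter and universality of the Fossas–Parlier curve graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fossas and Parlier attached graphs $\mathcal G_K(M)$, $0\le K\le\infty$, to an upper-bounded hyperbolic surface $M$ of infinite type. We strengthen their infinite rank theorem to isometric embeddings, and determine exactly when $\ell^\infty$ embeds quasi-isometrically. It follows that the graphs for different finite $K$ need not be quasi-isometric. We show that every component of $\mathcal G_\infty(M)$ has diameter exactly $n+2$, where $n$ is the asymptotic dimension of a weighted graph dual to a pants decomposition. We also correct their connectivity theorem: it holds for $n\le2$ and can fail for $n=3$.

## 1. Introduction

Throughout, $M$ is a connected orientable hyperbolic surface of infinite type that is *upper bounded*: it is glued from pairs of pants, cusps allowed, whose cuffs have length at most some $L_0$. Let $P$ be this pants decomposition.

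A *curve* is a nonperipheral simple closed geodesic. The *length* of a multicurve is the supremum of the lengths of its curves, and the multicurve is *bounded* if this is finite. Two multicurves are *compatible* if no curve of one crosses a curve of the other. The *complexity* of a surface is the number of curves in a pants decomposition.

Fossas and Parlier [FP] defined the following graphs.

* For $1\le K<\infty$, the vertices of $\mathcal G_K(M)$ are the bounded multicurves whose complementary components have complexity at most $K$. Edges join compatible vertices.
* $\mathcal G_\infty(M)$ is the union of these graphs.
* The vertices of $\mathcal G_0(M)$ are the bounded pants decompositions. An edge is a possibly infinite set of elementary moves, performed on disjoint subsurfaces of complexity one.

We write $\operatorname{dist}$ for distance in these graphs.

### Previous results

Theorem 1.1 of [FP] states that every $\mathcal G_K(M)$ is connected. Theorem 1.2 of [FP] shows that for finite $K$ the graph has infinite rank, meaning that every $\mathbb Z^n$ embeds quasi-isometrically. The constants in that proof do not depend on $n$, so it also embeds the finitely supported sequences quasi-isometrically.

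Fossas and Parlier also prove $\operatorname{diam}\mathcal G_\infty(Z)\le3$ for one two-ended surface $Z$. They leave open whether the graphs for different finite $K$ are quasi-isometric. Aroca [Ar, Theorem 1.1] states that $\operatorname{diam}\mathcal G_\infty(M)\le 3$ in general.

I know of no stronger results on these graphs. Finite type analogues are studied in [Mj, KKS]. Dickmann and Shapiro [DS] embed the finitely supported sequences quasi-isometrically in certain subgraphs of fine curve graphs, and ask about $\ell^\infty$ there.

### New results

Let $\Gamma$ be the graph dual to $P$. Give the edge $e\in P$ the *weight* $\max\{1,\log(1/\ell(e))\}$, and let $(X,d)$ be the vertex set with the weighted path metric. Let $\Gamma_r$ be the spanning subgraph formed by the edges of weight at most $r$. We use two invariants.

* The asymptotic dimension $\operatorname{asdim}X$.
* The supremum $b(M)\in\{0,1,\dots,\infty\}$ of those $k$ for which some $\Gamma_r$ contains infinitely many connected subgraphs with $k$ edges. If the lengths in $P$ are bounded away from zero, then $b(M)=\infty$.

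Any bounded pants decomposition can serve as $P$. The proofs show that neither invariant depends on this choice.

**Theorem A (connectivity).**

1. The components of the graphs $\mathcal G_K(M)$, $0\le K\le\infty$, are in natural bijection.
2. If $\operatorname{asdim}X\le2$, every $\mathcal G_K(M)$ is connected.
3. There is an upper-bounded $M$ with $\operatorname{asdim}X=3$ for which every $\mathcal G_K(M)$ is disconnected.

**Theorem B (diameter).** Every component of $\mathcal G_\infty(M)$ has diameter exactly $\operatorname{asdim}X+2$.

**Theorem C (rank).** Let $\mathcal G$ be any component of $\mathcal G_K(M)$. Give sequences the supremum metric.

1. If $K<\infty$, the space of finitely supported integer sequences embeds **isometrically** in $\mathcal G$.
2. If $K<b(M)$, the space of **all bounded** integer sequences embeds **isometrically** in $\mathcal G$.
3. If $b(M)\le K<\infty$, every vertex of $\mathcal G_K(M)$ is within distance $2$ of a fixed countable set. Hence $\ell^\infty$ does not embed quasi-isometrically.
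4. If $K=\infty$ and $\operatorname{asdim}X=\infty$, then $\ell^\infty/c_0$, and hence $\ell^\infty$, embeds quasi-isometrically in $\mathcal G$.

In case 2, the Fréchet embedding $x\mapsto(d(x,x_j)-d(x_0,x_j))_j$ shows that every countable connected graph embeds isometrically in $\mathcal G$. After rounding, it shows that every separable metric space embeds with additive error at most $1$.

**Corollary D.** For every finite $K$, the topological surface underlying $M$ has an upper-bounded metric for which $\mathcal G_K$ is not quasi-isometric to $\mathcal G_{K'}$ for any finite $K'>K$.

**Examples.** Let $S$ be a closed hyperbolic surface bounding a handlebody $H$, and let $G$ be an infinite quotient of $\pi_1H$. A pants decomposition of $S$ by meridians lifts to a bounded pants decomposition of the $G$-cover, and $X$ is quasi-isometric to $G$. So $G=\mathbb Z^n$ gives components of diameter $n+2$, and $G=\mathbb Z\wr\mathbb Z$ gives components of infinite rank. For the surface $Z$ of [FP], the diameter is exactly $3$.

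**Corrections to the literature.** Theorem A(3) contradicts [FP, Theorem 1.1]. The step that fails is Claim 2 of its proof, quoted there from [APP], which bounds distance in $\mathcal G_0$ by local intersection numbers. We do not use that claim.

The example $G=\mathbb Z^2$ gives a connected graph of diameter $4$, contrary to [Ar, Theorem 1.1] as stated. The proof in [Ar] starts from a bounded pants decomposition whose dual graph is a tree with loops. Such a decomposition need not exist. When it does, $\operatorname{asdim}X\le1$, and Theorems A and B recover Aroca's bound.

Two questions are not settled here: which surfaces with $\operatorname{asdim}X\ge3$ give connected graphs, and whether the graphs for different finite $K$ are quasi-isometric when $b(M)=\infty$.

**Sources of ideas.** Sections 3.3 and 4 adapt the blending and light-cone arguments used for quantum cellular automata, where a similar contrast between dimensions two and three occurs [FH, HFH]. Section 5 uses the time ordering of large projections [MM2] and products of partial pseudo-Anosov maps, as in [CLM]. Section 7 forces geodesics through prescribed curves, as in [IJK], and uses the disjoint subsurfaces of [FP].

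## 2. Preliminaries

Pants and other complementary components are open subsets of the interior of $M$. Constants may depend on $M$ and $P$.

### Collars and shadows

By the collar lemma [Bu, Chapter 4], disjoint simple closed geodesics have disjoint collars, of half-width $\operatorname{arcsinh}(1/\sinh(\ell/2))$ for length $\ell$. So bounded multicurves are locally finite. Moreover, a curve of length at most $L$ crosses no very short curve, and it crosses a multicurve of length at most $L$ boundedly many times.

The *shadow* $\operatorname{sh}(U)\subset X$ of an open set $U$ is the set of pants of $P$ that meet $U$. A curve of $P$ that meets a pair of pants of another decomposition crosses one of its cuffs. Hence there is a nondecreasing function $\rho$ such that, for every pants decomposition $v$ of length at most $L$:

* **(S1)** $v$ contains every curve of $P$ of weight greater than $\rho(L)$.
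* **(S2)** The shadow of each pair of pants of $v$ has diameter at most $\rho(L)$.

We use Bers' theorem for surfaces with boundary [BPS], in the form of [FP, Lemma 3.1]. A multicurve of length at most $L$, with complementary components of complexity at most $k$, extends to a pants decomposition whose length is bounded in terms of $k$ and $L$.

### Asymptotic dimension

The *$r$-components* of a subset of $X$ are the classes of points joined, within the subset, by steps of length at most $r$. An *$r$-colouring* is a colouring of $X$ whose monochromatic $r$-components have uniformly bounded diameter. Then $\operatorname{asdim}X\le n$ means that for every $r$ there is an $r$-colouring with $n+1$ colours [BD].

Balls of a given radius in $X$ have uniformly bounded cardinality. So "diameter" may be replaced by "cardinality" in this definition. Since every pair of pants has area $2\pi$, we also have:

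* **(S3)** Fix an $r$-colouring and a number $R$. Open sets whose shadow lies within $R$ of a single monochromatic $r$-component have uniformly bounded area.

For complementary components of a multicurve, bounded area implies bounded complexity.

### Projections

A *subsurface* $Y$ is a complementary component of a multicurve that has finite positive complexity. Write $\partial Y$ for the set of curves in its frontier. A multicurve *cuts* $Y$ if it meets $Y$, and *misses* $Y$ otherwise. Every pants decomposition cuts every subsurface.

The arc and curve graph of $Y$, with cusps treated as boundary, is connected, and pseudo-Anosov maps have unbounded orbits in it [MM1; MM2, §2]. If $\mu$ and $\nu$ cut $Y$, let $d_Y(\mu,\nu)$ be the diameter in this graph of the set of components of $\mu\cap Y$ and $\nu\cap Y$. It satisfies the triangle inequality, and it is at most $1$ for compatible multicurves. We use two elementary facts.

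* **(P1)** If consecutive terms of $\mu_0,\dots,\mu_D$ are compatible and $d_Y(\mu_0,\mu_D)>\max\{D,1\}$, then some $\mu_i$ misses $Y$.
* **(P2)** If $Y\subsetneq Y'$, then $Y$ has smaller complexity than $Y'$. So if two distinct subsurfaces of equal complexity meet, the boundary of each cuts the other.

Homeomorphisms act on curves and subsurfaces by straightening, and they preserve these notions. Bi-Lipschitz homeomorphisms act on every $\mathcal G_K(M)$ by automorphisms.

### Blocks

A *block* is a finite connected subgraph of $\Gamma$ with at least one edge. We identify it with the subsurface formed by its pants and curves. Its complexity is its number of edges. Two blocks meet exactly when they share a vertex.

**Lemma 2.1.** Fix $k$ and $r$. There are finitely many compact Riemannian surfaces with pants decompositions, called *models*, with the following property. Every block $Y\subset\Gamma_r$ with at most $k$ edges has a compact core that contains all curves of $Y$ and is uniformly bi-Lipschitz to a model. The identification matches the pants decompositions.

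*Proof.* Fix $a>0$ smaller than the area of any standard cusp neighbourhood, and of any standard half-collar of a geodesic of length at most $L_0$. From each pair of pants remove the three half-collars or cusp neighbourhoods of area $a$.

The truncated pants vary continuously with the cuff lengths in the compact cube $[0,L_0]^3$, where $0$ means a cusp. So they are uniformly bi-Lipschitz to a fixed one, by maps of constant speed on the boundary.

Now reinsert the collars of the edges of $Y$. Their core lengths lie in $[e^{-r},L_0]$, so they are uniformly bi-Lipschitz to a fixed annulus. A twist of less than a full turn can be absorbed in this annulus at bounded cost. There are finitely many gluing patterns. By the collar lemma, curves of $Y$ avoid the parts that remain removed. ∎

## 3. Proof of Theorem A

### 3.1. The components do not depend on $K$

By Bers' theorem, every component of every $\mathcal G_K(M)$ contains a pants decomposition. We show that whether two bounded pants decompositions are joined by a path does not depend on $K$.

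An edge $v,w$ of $\mathcal G_0$ gives the path $v,v\cap w,w$ in $\mathcal G_K$ for $K\ge1$, and such a $\mathcal G_K$ is a subgraph of $\mathcal G_\infty$.

Conversely, take a path $\mu_0,\dots,\mu_D$ in $\mathcal G_\infty$ between pants decompositions. Extend each $\mu_{i-1}\cup\mu_i$ to a bounded pants decomposition. This reduces the problem to joining $v$ to $w$ in $\mathcal G_0$ when $v\cap w$ is a vertex of $\mathcal G_\infty$.

Take $P=v$. The components of $M\setminus(v\cap w)$ that are not pants are blocks of bounded size. By (S1) they lie in one $\Gamma_r$. In the models of Lemma 2.1, the curves of $w$ have bounded length, so only finitely many pants decompositions occur. Join each of these to the model decomposition by elementary moves, using the connectivity of finite type pants graphs [HT]. Performing these moves in all blocks simultaneously gives a finite path of bounded pants decompositions. This proves (1).

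### 3.2. A disconnected example

Let $T^3=H_1\cup_S H_2$ be the standard genus three Heegaard splitting, and give $S$ a hyperbolic metric. Let $M\subset\mathbb R^3$ be the preimage of $S$, with the lifted metric. It is connected because $\pi_1S\to\pi_1T^3$ is onto. The inclusion $M\to\mathbb R^3$ is proper and Lipschitz.

For $i=1,2$, choose a pants decomposition of $S$ whose curves bound disjoint discs in $H_i$. The discs cut $H_i$ into balls, and these lift homeomorphically to $\mathbb R^3$. So the two decompositions lift to bounded pants decompositions $P_1,P_2$ of $M$. Take $P=P_1$. The group $\mathbb Z^3$ acts freely and cocompactly on $\Gamma$, so $\operatorname{asdim}X=3$.

Fix a point $z$ in the interior of one lifted ball of $H_1$. We define an integer $\deg\mu$ for each vertex $\mu$ of $\mathcal G_\infty(M)$.

Each component $W$ of $M\setminus\mu$ contains boundedly many curves of $P$, and its boundary crosses boundedly many. So the components have uniformly bounded diameter in $\mathbb R^3$. Orient $M$ and the curves of $\mu$. As chains,
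$$\partial W=\sum_{\alpha\in\mu}\varepsilon(W,\alpha)\,\alpha,\qquad\text{and}\qquad \sum_W\varepsilon(W,\alpha)=0\ \text{ for each }\alpha .$$

A ball minus a point is simply connected. So we can choose 2-chains $\Delta_\alpha$ in $\mathbb R^3\setminus\{z\}$, of uniformly bounded diameter, with $\partial\Delta_\alpha=\alpha$. Put
$$\deg\mu=\sum_W\Big[\,W-\sum_\alpha\varepsilon(W,\alpha)\Delta_\alpha\Big]\in H_2(\mathbb R^3\setminus\{z\})\cong\mathbb Z .$$
By properness, all but finitely many of these cycles lie in a ball that misses $z$. So the sum is finite.

Suppose $(\Delta'_\alpha)$ is another choice. For the same reason, the classes $[\Delta_\alpha-\Delta'_\alpha]$ vanish for all but finitely many $\alpha$. Each enters the difference of the two sums with total coefficient $\sum_W\varepsilon(W,\alpha)=0$. Thus $\deg\mu$ is well defined.

If $\mu\subset\mu'$ are vertices, use the chains chosen for $\mu'$ for both. The cycle of each component of $M\setminus\mu$ is then the sum of the cycles of the finitely many components of $M\setminus\mu'$ inside it. Hence $\deg\mu=\deg\mu'$. The union of two adjacent vertices is a vertex, so $\deg$ is constant on each component of $\mathcal G_\infty(M)$.

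For $P_i$, use the lifted discs as the chains $\Delta_\alpha$. The cycles are then the boundaries of the lifted balls of $H_i$. The point $z$ lies in exactly one such ball for $i=1$, and in none for $i=2$. So
$$\deg P_1=\pm1,\qquad \deg P_2=0 .$$
Together with (1), this proves (3).

### 3.3. Dimension at most two

**Lemma 3.1.** Suppose $\operatorname{asdim}X\le2$. For every $L$ there is $L'\ge L$ with the following property. For all pants decompositions $v,w$ of length at most $L$ and every $A\subset X$, there is a pants decomposition $u$ of length at most $L'$ such that:

* (a) $u\supset v\cap w$;
* (b) every pair of pants of $w$ whose shadow meets $A$ is a pair of pants of $u$;
* (c) every pair of pants of $v$ whose shadow is more than $L'$ from $A$ is a pair of pants of $u$.

*Proof.* Put $\rho=\rho(L)$. Fix a $2\rho$-colouring with colours $1,2,3$, whose monochromatic $2\rho$-components have at most $B$ points. In this proof, "bounded" means bounded in terms of $L$, independently of $v,w,A$.

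*An interface that avoids colour 3.* The closed $\rho$-neighbourhoods of the $2\rho$-components of colour $3$ are pairwise disjoint. Let $A'$ be the union of the closed neighbourhood $N_\rho(A)$ and those of these neighbourhoods that meet it. Then $A'$ lies within $(2B+3)\rho$ of $A$. The $\rho$-ball about a point of colour $3$ is either contained in $A'$ or disjoint from it.

Select the pants of $w$ with shadow contained in $A'$, and the pants of $v$ with shadow disjoint from $A'$. The selected pants are pairwise disjoint. So their cuffs, together with $v\cap w$, form a multicurve $\sigma$. Let $\Omega$ be the union of the components of $M\setminus\sigma$ that are not pants.

A generic point of $\Omega$ lies in an unselected pair of pants of $v$ and in an unselected pair of pants of $w$. By (S2), every point of $\operatorname{sh}(\Omega)$ is therefore within $\rho$ of both $A'$ and $X\setminus A'$. Hence $\operatorname{sh}(\Omega)$ contains only the colours $1$ and $2$.

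*Cutting the interface.* Let $\Pi\subset P$ consist of the edges that have weight greater than $\rho$ or differently coloured ends. Each component of $M\setminus\Pi$ contains at most $B$ pants. Consider the locally finite embedded graph
$$C=\sigma\cup(\Pi\cap\Omega).$$

By (S1), curves of $P$ of weight greater than $\rho$ belong to $\sigma$. So each curve of $\Pi$ that meets $\Omega$ has one end of colour $1$ and one of colour $2$. If two such curves cross the same curve of $\sigma$, they meet a common pair of pants of $v$ or $w$. Their ends of colour $1$ are then within $\rho$ of each other.

It follows that a component of $C$ involves at most $3B$ curves of $\Pi$. Each of these crosses $\sigma$ boundedly many times. So the components of $C$ have bounded total length and boundedly many edges.

Let $N$ be a thin regular neighbourhood of $C$. The disjoint simple closed curves in $\sigma\cup\partial N$ have bounded length. They cut $M$ into pieces whose Euler characteristics are bounded below:

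* For pieces inside $N$, this follows from the bound on the number of edges.
* Every other piece is homotopy equivalent to a pair of pants or to a component of $\Omega\setminus\Pi$. Such a component is locally convex and has area at most $2\pi B$, so $\chi\ge-B$ by Gauss–Bonnet.

Every component of $C$ contains a closed geodesic. So any disc bounded by a curve of $\partial N$ is a single piece. Discard the inessential and peripheral curves, and straighten the rest. The complementary components of the resulting multicurve correspond to those pieces that have negative Euler characteristic once the discs are filled in.

This multicurve contains $\sigma$, has bounded length, and has complementary components of bounded complexity. Extend it to $u$ by Bers' theorem, and take $L'\ge(2B+3)\rho$ large enough. ∎

To prove (2), let $v,w$ be pants decompositions of length at most $L_1$. Using the lemma, define $L_{c+1}=L_c'$ for $c=1,2,3$. Put $\rho=\rho(L_4)$ and $r=2L_4+3\rho$. Take an $r$-colouring with colour classes $A_1,A_2,A_3$.

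Set $u_0=v$, and obtain $u_c$ by applying the lemma to $u_{c-1}$, $w$ and $A_c$. By (a) and (b), $u_3=w$.

Let $W$ be a component of $M\setminus(u_{c-1}\cap u_c)$ that is not a pair of pants. No pair of pants of $u_{c-1}$ in $W$ belongs to $u_c$. By (c) and (S2), $\operatorname{sh}(W)$ lies within $L_4+\rho$ of $A_c$. By (S1), it is connected by edges of weight at most $\rho$. So it lies within $L_4+\rho$ of a single $r$-component of $A_c$.

By (S3), each $u_{c-1}\cap u_c$ is a vertex of $\mathcal G_\infty(M)$. Thus $v$ and $w$ are joined in $\mathcal G_\infty(M)$, and (2) follows from (1). ∎

## 4. The upper bound on the diameter

**Proposition 4.1.** If $\operatorname{asdim}X=n<\infty$, any two vertices $\mu,\nu$ in the same component of $\mathcal G_\infty(M)$ are at distance at most $n+2$.

By Theorem A(1), there is a path $v_0,\dots,v_D$ in $\mathcal G_0(M)$ with $\mu\subset v_0$ and $\nu\subset v_D$. We will reorder its moves into $n+1$ batches.

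A *move* $g$ consists of a time $t$ and a *support* $Y_g$, which is one of the complexity one subsurfaces on which $v_{t-1}$ and $v_t$ differ. Let $\le$ be the partial order generated by declaring $g<g'$ when $g$ is earlier than $g'$ and their supports meet. An *ideal* is a downward closed set of moves.

**Lemma 4.2.** Each ideal $I$ determines a bounded pants decomposition $v_I$. The empty ideal gives $v_0$ and the full ideal gives $v_D$. If $I\subset J$, each component of $M\setminus(v_I\cap v_J)$ is a pair of pants, or has area at most that of some component of $U=\bigcup_{g\in J\setminus I}Y_g$.

*Proof.* Call a point *generic* if it lies on no curve of any $v_t$. The moves whose support contains a generic point $x$ form a chain. Let $t$ be the time of the last of them in $I$, or $0$ if there is none. Let $t'$ be the time of the first not in $I$, or $D+1$ if there is none. The pair of pants of $v_s$ containing $x$ is the same for all $t\le s<t'$. Call it $Q_I(x)$.

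It lies in the supports of the two moves just named, when they exist, and it meets no support at an intermediate time. Hence $Q_I(y)=Q_I(x)$ for every generic $y\in Q_I(x)$. So these pants are pairwise equal or disjoint. They are locally finite and have dense union. They therefore form a pants decomposition $v_I\subset v_0\cup\dots\cup v_D$.

If $Q_I(x)\ne Q_J(x)$, then some moves of $J\setminus I$ contain $x$. The support of the first contains $Q_I(x)$, and the support of the last contains $Q_J(x)$. So every pair of pants that belongs to only one of $v_I,v_J$ lies in $U$.

A curve $\alpha\in v_I\setminus v_J$ meets some pair of pants of $v_J$, and this pair overlaps the pants of $v_I$ on both sides of $\alpha$. None of these pants is common to $v_I$ and $v_J$, so they all lie in one component of $U$. This gives the last assertion. ∎

*Proof of Proposition 4.1.* Each support contains at most two pants of $v_{t-1}$, and they both meet one pair of pants of $v_t$. By (S2), the shadows of all supports have diameter at most some $R$. Choose $x_g\in\operatorname{sh}(Y_g)$. If the supports of $g$ and $g'$ meet, then $d(x_g,x_{g'})\le2R$. So $g\le g'$ implies $d(x_g,x_{g'})\le2DR$.

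Put $r=(4D+2)R$, and take an $r$-colouring with colours $1,\dots,n+1$. Let $I_c$ be the ideal generated by the moves $g$ for which $x_g$ has colour at most $c$. Then $I_0$ is empty and $I_{n+1}$ is full.

For each $g\in I_c\setminus I_{c-1}$ there is $g^*\ge g$ such that $x_{g^*}$ has colour exactly $c$. If the supports of two such moves $g,h$ meet, then $d(x_{g^*},x_{h^*})\le r$. So each component of the union of these supports has its shadow within $(2D+1)R$ of one monochromatic $r$-component.

By (S3) and Lemma 4.2, $\sigma_c=v_{I_{c-1}}\cap v_{I_c}$ is a vertex of $\mathcal G_\infty(M)$. Consecutive terms of
$$\mu,\ \sigma_1,\ \dots,\ \sigma_{n+1},\ \nu$$
lie in a common pants decomposition. Hence $\operatorname{dist}(\mu,\nu)\le n+2$. ∎

## 5. The lower bound on the diameter

### Schedules

For integers $k,r\ge1$, let $\mathcal H=\mathcal H_{k,r}$ be the set of blocks in $\Gamma_r$ with exactly $k$ edges. Each meets boundedly many others. So we can fix a *layer* function $t:\mathcal H\to\{1,\dots,m\}$ such that distinct blocks in the same layer are disjoint. Write $Y\to Y'$ if $Y$ meets $Y'$ and $t(Y)<t(Y')$.

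A *$q$-schedule* of $\mathcal A\subset\mathcal H$ is a map $\tau:\mathcal A\to\{1,\dots,q\}$ with $\tau(Y)\le\tau(Y')$ whenever $Y\to Y'$. Join two blocks of $\mathcal A$ if they meet and have the same value of $\tau$. The components of the resulting graph are the *clusters* of $\tau$.

Let $q(\mathcal A)$ be the least $q$ for which $\mathcal A$ has a $q$-schedule with clusters of uniformly bounded size. Thus $q(\emptyset)=0$, and $q(\mathcal A)\le m$ because $t$ is such a schedule.

**Lemma 5.1.** $\sup_{k,r}q(\mathcal H_{k,r})\ge\operatorname{asdim}X+1$.

*Proof.* Suppose the supremum is $q<\infty$. Note that $q\ge1$. Given $r$, put $k=3\cdot2^r$, and take a $q$-schedule $\tau$ of $\mathcal H_{k,r}$ with clusters of size at most $B$.

If the component of $x$ in $\Gamma_r$ has fewer than $k$ edges, give $x$ colour $1$. Otherwise choose $Y_x\in\mathcal H_{k,r}$ containing every path in $\Gamma_r$ of at most $r$ edges that starts at $x$, and give $x$ the colour $\tau(Y_x)$.

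If $d(x,y)\le r$, then $x$ and $y$ lie in the same component of $\Gamma_r$, and $y\in Y_x\cap Y_y$ whenever these blocks are defined. So each monochromatic $r$-component has at most $(k+1)B$ points. Hence $\operatorname{asdim}X\le q-1$. ∎

### From paths to schedules

By Lemma 2.1, we can choose uniformly bi-Lipschitz homeomorphisms $f_Y$, for $Y\in\mathcal H$, such that $f_Y$ is compactly supported in $Y$ and
$$d_Y(P,f_YP)\ge10m .$$
Indeed, on each model take a diffeomorphism that is the identity near the boundary and represents a high power of a pseudo-Anosov class.

Given $\mathcal A\subset\mathcal H$, let $F_t$ be the product of the $f_Y$ over the blocks of $\mathcal A$ in layer $t$. Put $G_t=F_1\circ\dots\circ F_t$ and $g_{\mathcal A}=G_m$. These maps are bi-Lipschitz.

**Proposition 5.2.** The vertex $g_{\mathcal A}P$ lies in the component of $P$ in $\mathcal G_\infty(M)$. If $\mathcal A\neq\emptyset$ and $h$ is a bi-Lipschitz homeomorphism that is the identity on every block of $\mathcal A$, then
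$$\operatorname{dist}(P,hg_{\mathcal A}P)\ge q(\mathcal A)+1 .$$

*Proof.* All blocks in this proof belong to $\mathcal A$. Put $v_t=G_tP$. For $Y$ in layer $t$, put $\hat Y=G_{t-1}Y=G_tY$. Then
$$d_{\hat Y}(v_{t-1},v_t)\ge10m. \tag{1}$$

Delete from $P$ the edges of the blocks in layer $t$, and apply $G_t$. This gives a multicurve $\sigma_t\subset v_{t-1}\cap v_t$. Its complementary components are pants and the subsurfaces $\hat Y$ of layer $t$. The path $v_0,\sigma_1,v_1,\dots,v_m$ proves the first assertion.

Let $V$ be a subsurface of complexity $k$ that is not one of the $\hat Y$ of layer $t$. By (P2), $\sigma_t$ cuts $V$, so
$$d_V(v_{t-1},v_t)\le2. \tag{2}$$

**Step 1: the subsurfaces $\hat Y$ are distinct.** Those in one layer are disjoint. Suppose $\hat Y=\hat Y'$ with $s=t(Y')<t=t(Y)$, and choose such a pair with $t-s$ minimal.

If no block in a layer strictly between $s$ and $t$ meets $Y$, then $G_sY=\hat Y=\hat Y'=G_sY'$. This gives $Y=Y'$, which is impossible.

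So let $Y''$ be such a block whose layer $u$ is largest. Then $\hat Y=G_uY$ and $\hat Y''=G_uY''$. By (P2), $\partial\hat Y$ cuts $\hat Y''$. Also $\partial\hat Y=\partial\hat Y'$ is contained in both $v_u$ and $v_s$. Hence $d_{\hat Y''}(v_s,v_u)\le2$.

By minimality and (2), $d_{\hat Y''}(v_s,v_{u-1})\le2m$. So $d_{\hat Y''}(v_{u-1},v_u)\le2m+2$, which contradicts (1).

Combining Step 1 with (1) and (2) gives
$$d_{\hat Y}(P,v_u)\ge6m\qquad\text{for all }u\ge t(Y). \tag{3}$$
Every $G_t$ preserves the union of the blocks, and $h$ is the identity on this union. So $hv_m$ and $v_m$ have the same projection to each $\hat Y$.

**Step 2: a short path gives a schedule.** Suppose $P=\mu_0,\dots,\mu_D=hv_m$ is a path with $D\le q(\mathcal A)\le m$. By (3) and (P1), each $\hat Y$ is missed by some $\mu_i$. Let $\tau(Y)$ be the first such $i$. The endpoints of the path are pants decompositions, so $1\le\tau(Y)\le D-1$.

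Let $Y\to Y'$ share a vertex $x$. Suppose first that no block in an intermediate layer contains $x$. Then $\hat Y$ and $\hat Y'$ both contain the pair of pants $G_{t(Y)}x$. By Step 1 and (P2), $\partial\hat Y'$ cuts $\hat Y$.

Put $i=\tau(Y')$. Consecutive terms of
$$\mu_0,\ \dots,\ \mu_i,\ \partial\hat Y',\ v_{t(Y')}$$
are compatible, and $i+2<6m$. By (3) and (P1), some term misses $\hat Y$. It is not one of the last two. Hence $\tau(Y)\le\tau(Y')$. If equality holds, then $\hat Y$ and $\hat Y'$ lie in the same component of $M\setminus\mu_i$, because they meet.

In general, apply this to consecutive members of the list of blocks containing $x$, ordered by layer. Both conclusions then hold for every pair $Y\to Y'$. So $\tau$ is a $(D-1)$-schedule, and the subsurfaces $\hat Y$ of any one cluster lie in a single component $W$ of some $M\setminus\mu_i$.

**Step 3: the clusters are bounded.** The subsurfaces $\hat Y$ of one layer are disjoint, and each has area at least $2\pi$. So the cluster has at most $m\operatorname{area}(W)/2\pi$ members. This is uniformly bounded, since the $\mu_i$ are finitely many vertices of $\mathcal G_\infty(M)$. Hence $q(\mathcal A)\le D-1$, a contradiction. ∎

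**Proof of Theorem B.** Apply Proposition 5.2 with $\mathcal A=\mathcal H_{k,r}$ and $h=\mathrm{id}$. By Lemma 5.1, the component of $P$ has diameter at least $\operatorname{asdim}X+2$. By Proposition 4.1, every component has diameter at most $\operatorname{asdim}X+2$.

Both statements hold with any bounded pants decomposition in the role of $P$. So $\operatorname{asdim}X$ does not depend on that choice. Every component contains such a decomposition, and the theorem follows. ∎

## 6. Proof of Theorem C(4)

We may assume $P\in\mathcal G$. By Lemma 5.1, for each $n\ge1$ there is a family $\mathcal H_n=\mathcal H_{k_n,r_n}$ with $q_n=q(\mathcal H_n)\ge n+1$. Fix its layers, its maps $f_Y$, and a $q_n$-schedule $\tau_n$ with bounded clusters.

**Finite witnesses.** If $\mathcal F\subset\mathcal H_n$ is finite, then $\mathcal H_n\setminus\mathcal F$ has no $(q_n-1)$-schedule with bounded clusters. Otherwise, assign the value $1$ to $\mathcal F$ and to its finitely many iterated predecessors under $\to$. This would give such a schedule of $\mathcal H_n$.

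By a diagonal argument, for each $j$ some finite subset of $\mathcal H_n\setminus\mathcal F$ has no $(q_n-1)$-schedule with clusters of size at most $j$. Enumerating the pairs $(n,j)$, we can therefore choose finite sets $\mathcal A_{n,j}\subset\mathcal H_n$ such that:

* $\mathcal A_{n,j}$ has no $(q_n-1)$-schedule with clusters of size at most $j$;
* blocks belonging to different pairs $(n,j)$ are disjoint.

Write $\mathcal A_{n,j}^p=\{Y\in\mathcal A_{n,j}:\tau_n(Y)\le p\}$. For $1\le p\le n$ and every infinite set $J$ of indices,
$$q\Big(\bigcup_{j\in J}\mathcal A_{n,j}^p\Big)\ge p. \tag{4}$$
Otherwise, take a $(p-1)$-schedule of this union with bounded clusters, and extend it by $\tau_n-1$ to the rest of each $\mathcal A_{n,j}$, $j\in J$. This gives $(q_n-1)$-schedules whose clusters are bounded independently of $j$, a contradiction.

**The embedding.** Put $\phi_n(s)=\min\{\max\{s-n,0\},n\}$. For a bounded sequence $x$ of nonnegative integers, define
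$$g_x=\prod_{n,j}g_{\mathcal A_{n,j}^{\phi_n(x_j)}},\qquad \Psi(x)=g_xP .$$
The factors have disjoint supports, and only $n<\|x\|_\infty$ contribute. So $g_x$ is bi-Lipschitz. Also $\Psi(0)=P$. With $\delta=\limsup_j|x_j-y_j|$, we claim that
$$\lfloor\delta/2\rfloor\le\operatorname{dist}(\Psi(x),\Psi(y))\le2\max\{\delta,1\}. \tag{5}$$

*Upper bound.* Maps supported on disjoint blocks commute, and $\tau_n$ is a schedule. So for $p\le p'$,
$$g_{\mathcal A_{n,j}^{p'}}=g_{\mathcal A_{n,j}^{p}}\circ g_{\mathcal A_{n,j}^{p'}\setminus\mathcal A_{n,j}^{p}} .$$
Thus $g_x^{-1}g_y$ is supported on the blocks of these differences, where $\{p,p'\}=\{\phi_n(x_j),\phi_n(y_j)\}$.

Suppose $\delta\le1$. Only finitely many $n$ occur, each difference is finite, and all but finitely many differences lie in a single level set of $\tau_n$. So these blocks form a subgraph of $\Gamma$ with components of bounded size. Deleting its edges from $P$ gives a vertex contained in both $P$ and $g_x^{-1}g_yP$. Hence the distance is at most $2$. For larger $\delta$, pass from $x$ to $y$ in $\delta$ such steps.

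*Lower bound.* Suppose $\delta\ge2$. After exchanging $x$ and $y$ if necessary, there are $s$ and an infinite set $J$ with $(x_j,y_j)=(s,s+\delta)$ for all $j\in J$. Put $n=s+\lceil\delta/2\rceil$ and $p=\lfloor\delta/2\rfloor$. Then $\phi_n(s)=0$ and $\phi_n(s+\delta)=p$.

So $g_x^{-1}g_y=hg_{\mathcal A}$, where $\mathcal A=\bigcup_{j\in J}\mathcal A_{n,j}^p$ and $h$ is the identity on the blocks of $\mathcal A$. Proposition 5.2 and (4) complete the proof of (5).

Finally, choose a representative of each class in $\ell^\infty/c_0$. Round it to an integer sequence, and interleave its positive and negative parts. This is a quasi-isometric embedding into the bounded nonnegative integer sequences with the pseudometric $\delta$. Composing with $\Psi$ embeds $\ell^\infty/c_0$ in $\mathcal G$. The space $\ell^\infty$ embeds isometrically in $\ell^\infty/c_0$ by repeating each coordinate infinitely often. ∎

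## 7. Finite $K$

Fix $K<\infty$ and a block $Y$ with $K+1$ edges. We first build a line of curves in $Y$ that no path in $\mathcal G_K(M)$ can shortcut. The definitions depend on whether $K$ is zero.

**If $K\ge1$,** call a curve $\gamma\subset Y$ *good* if $Y\setminus\gamma$ has a component $W_\gamma$ of complexity $K$. Any other component is a pair of pants, so every other curve of $Y$ cuts $W_\gamma$. For curves $\alpha,\beta\neq\gamma$ in $Y$, put $\theta_\gamma(\alpha,\beta)=d_{W_\gamma}(\alpha,\beta)$. Distinct curves are *neighbours* if they are disjoint.

A vertex $\mu$ of $\mathcal G_K(M)$ is *pinned at* $\gamma$ if it misses $W_\gamma$. By (P2), $W_\gamma$ is then a component of $M\setminus\mu$, so $\gamma\in\mu$.

**If $K=0$,** call every curve of $Y$ good, and call distinct curves *neighbours* if they intersect minimally. A vertex is *pinned at* $\gamma$ if it contains $\gamma$. Identify the curves of $Y$ with slopes in $\mathbb Q\cup\{\infty\}$ so that $\gamma=\infty$, and put $\theta_\gamma(\alpha,\beta)=|\alpha-\beta|$. Since $|p/q-p'/q'|\le|pq'-p'q|$, we have $\theta_\gamma(\alpha,\beta)\le i(\alpha,\beta)$.

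In both cases, no vertex is pinned at two different good curves of $Y$.

**Lemma 7.1.** Let $\gamma$ be good, and let $\alpha,\beta\ne\gamma$ be curves in $Y$. Let $\mu_0,\dots,\mu_D$ be a path in $\mathcal G_K(M)$ with $D\ge1$, $\alpha\in\mu_0$ and $\beta\in\mu_D$. If no $\mu_i$ is pinned at $\gamma$, then $\theta_\gamma(\alpha,\beta)\le12D$.

*Proof.* For $K\ge1$ this follows from (P1).

For $K=0$, every $\mu_i$ crosses $\gamma$. Choose a component $a_i$ of $\mu_i\cap Y$ that crosses $\gamma$, with $a_0=\alpha$ and $a_D=\beta$. If $a_i$ is a curve, put $c_i=a_i$. If it is an arc, let $c_i$ be a nonperipheral boundary curve of a regular neighbourhood of its union with the boundary components it meets. Then $c_i$ does not cross $a_i$, so $c_i\neq\gamma$.

The components $a_i$ and $a_{i+1}$ cross at most twice. Each crossing produces at most four crossings of $c_i$ with $c_{i+1}$, and at most four more occur near the boundary. So $i(c_i,c_{i+1})\le12$, as in [FP, Lemma 4.1]. Now sum over $i$. ∎

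**Lemma 7.2.** There is a sequence $(\gamma_i)_{i\in\mathbb Z}$ of distinct good curves in $Y$ such that:

* $\gamma_0\in P$, and consecutive terms are neighbours;
* vertices pinned at $\gamma_i$ and $\gamma_j$ are always at distance at least $|i-j|$.

The second property persists when the sequence is carried to another block by a homeomorphism.

*Proof.* Start with two good neighbours $\gamma_0,\gamma_1$, where $\gamma_0\in P$. These clearly exist for $K=0$. For $K\ge1$, take two leaves of a spanning tree of the line graph of the block. Deleting either of these edges leaves the other $K$ edges connected, so both are good.

Suppose $\gamma_l,\dots,\gamma_n$ have the required properties. Let $f$ be a pseudo-Anosov map of $W_{\gamma_n}$ if $K\ge1$, and the Dehn twist about $\gamma_n$ if $K=0$. Put $\gamma_{n+1}=f^N(\gamma_{n-1})$, with $N$ chosen so that
$$\theta_{\gamma_n}(\gamma_i,\gamma_{n+1})>12(n-l)\qquad\text{for }l\le i<n. \tag{6}$$
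This is a good neighbour of $\gamma_n$, and it differs from all earlier terms.

Let $i<n$, and suppose a path of length $D\le n-i$ joins a vertex pinned at $\gamma_i$ to one pinned at $\gamma_{n+1}$. By (6) and Lemma 7.1, the path contains a vertex pinned at $\gamma_n$. This is not its last vertex. By induction $D\ge(n-i)+1$, a contradiction. The case $i=n$ holds because no vertex is pinned at two curves.

Extend alternately to the right and to the left in this way. Condition (6) depends only on the topology of $Y$, which gives the last assertion. ∎

**Proof of Theorem C(1) and C(2), for the component of $P$.** The graph $\Gamma$ is infinite, connected and locally finite. So it contains pairwise disjoint blocks $Y_1,Y_2,\dots$ with $K+1$ edges each. Choose a sequence $(\gamma_i^j)_i$ in $Y_j$ by Lemma 7.2. Let $P'$ be $P$ with the edges of all $Y_j$ deleted. For an integer sequence $x$, put
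$$\Phi(x)=P'\cup\{\gamma^j_{x_j}:j\ge1\}.$$
Its complementary components have complexity at most $K$.

If $x$ is finitely supported, then $\Phi(x)$ is bounded, because $\gamma_0^j\in P$.

If $K<b(M)$, choose all $Y_j$ in a single $\Gamma_r$, and use one sequence for each model of Lemma 2.1. A bounded $x$ then involves only finitely many model curves. So $\Phi(x)$ is again bounded.

In either case, $\Phi(x)$ and $\Phi(y)$ are adjacent when $\|x-y\|_\infty=1$. This gives $\operatorname{dist}(\Phi(x),\Phi(y))\le\|x-y\|_\infty$. On the other hand, $\Phi(x)$ is pinned at $\gamma^j_{x_j}$ for every $j$, so Lemma 7.2 gives the reverse inequality. Thus $\Phi$ is isometric. Its image lies in the component of $P$, since $\Phi(0)\subset P$. ∎

**Proof of Theorem C(3).** Let $\mathcal D$ be the countable set of pants decompositions that differ from $P$ in finitely many curves.

Extend a given vertex $\mu$ to a bounded pants decomposition $v$. By (S1), there is $r$ such that $v$ contains the set $P_{>r}$ of curves of $P$ of weight greater than $r$.

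Since $K\ge b(M)$, the graph $\Gamma_r$ has only finitely many connected subgraphs with $K+1$ edges. So its components with more than $K$ edges are finite, and there are finitely many of them. Let $U\subset M$ be their union. Let $v'\in\mathcal D$ agree with $v$ in $U$ and with $P$ elsewhere.

If $K=0$, then $v'=v=\mu$. If $K\ge1$, then $P_{>r}\cup\{\alpha\in v:\alpha\subset U\}$ is a vertex of $\mathcal G_K(M)$ compatible with both $\mu$ and $v'$. So $\operatorname{dist}(\mu,\mathcal D)\le2$.

The space $\ell^\infty$ has uncountable $R$-separated subsets for every $R$. It therefore cannot embed quasi-isometrically. ∎

These arguments show that $K<b(M)$ holds exactly when $\ell^\infty$ embeds quasi-isometrically in $\mathcal G_K(M)$. So $b(M)$ does not depend on $P$. We may therefore choose $P$ in any given component, which completes the proof of Theorem C.

**Proof of Corollary D.** Choose infinitely many disjoint blocks with $K+1$ edges each. Give their curves length $1$, and give the remaining curves of $P$ lengths tending to zero. Each $\Gamma_r$ then consists of these blocks, finitely many further edges, and isolated vertices. So $b(M)=K+1$.

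By Theorem C, $\ell^\infty$ embeds quasi-isometrically in $\mathcal G_K(M)$, and in no $\mathcal G_{K'}(M)$ with $K<K'<\infty$. ∎
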